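\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Manin's conjecture for singular cubic hypersurfaces]
{A short proof of Manin's conjecture\\ for the cubic hypersurfaces $x^3=Q(y)z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a positive definite integral quadratic form in $m$ variables.
Using Poisson summation and Dirichlet's hyperbola method, we count rational
points on $x^3=Q(y)z$ and obtain
\begin{itemize}
\item[(i)] a short proof of the theorem of Liu, Wen and Wu on locally
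determined forms with even $m\ge4$, with the same error term and the same
uniformity in $Q$;
\item[(ii)] as a by-product, the asymptotic formula predicted by Manin for
every $Q$ with $m\ge5$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Manin's conjecture}
The conjecture of Manin \cite{BM}, extended to singular varieties by Batyrev
and Tschinkel \cite{BT}, describes the number of rational points of bounded
height on a Fano variety in geometric terms. This paper concerns the singular
cubic hypersurfaces
\begin{equation}\label{SQ}
\mathcal S_Q:\quad x^3=Q(y_1,\dots,y_m)\,z,
\end{equation}
where $Q$ is a positive definite integral quadratic form and $m\ge4$. Let
$N_Q^*(B)$ count the integral solutions of \eqref{SQ} with
\[
xz\ne0,\qquad H^*(x,y,z):=\max\{|x|,\sqrt{Q(y)},|z|\}\le B.
\]
Let $N_Q(B)$ count the rational points of $\mathcal S_Q$ with $xz\neq 0$ whose
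coprime integral coordinates satisfy $H^*(x,y,z)^{m-1}\le B$. The conjecture
asserts that $N_Q(B)\sim C_QB(\log B)^2$ with $C_Q>0$; see \cite[\S1.1]{LWW}.

Liu, Wu and Zhao \cite{LWZ} proved this for sums of $m$ squares with $4\mid m$.
Liu, Wen and Wu \cite{LWW} proved it for all locally determined forms with even
$m\ge 4$, saving $B^{1/6-\varepsilon}$ in the error term for $N_Q^*(B)$. As
recorded in \cite{LWW}, Zhai \cite{Zhai} has the better exponent $\frac14$ in
the special case of forms of level one. A survey is given in \cite{LWW2}. Our
purpose is to give a simpler proof of the main theorem of \cite{LWW}.

\subsection{Locally determined quadratic forms}
Write $Q(y)=\frac12\,{}^tyAy$, where $A=(a_{ij})$ is a symmetric integral matrix
with even diagonal and determinant $|A|$. Put $k=m/2$ and $\|Q\|=\max|a_{ij}|$.
For even $m$, put $D=(-1)^k|A|$ and $\chi=\big(\frac{4D}{\cdot}\big)$. For a
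prime $p$ and $n\in\Z_p$, the local density and its average over the units are
\[
\delta_p(n):=\lim_{\nu\to\infty}
\frac{\#\{y\bmod p^\nu: Q(y)\equiv n\bmod p^\nu\}}{p^{\nu(m-1)}},
\qquad
\delta_p^\circ(n):=\int_{\Z_p^\times}\delta_p(un)\dd u,
\]
where the Haar measure has total mass $1$. Following \cite{LWW}, a form with $m$
even is \emph{locally determined} if $\delta_p(n)=\delta_p(p^{\nu_p(n)})$ for all
integers $n\ge1$ and all $p\mid 2D$. Here $\nu_p$ is the $p$-adic valuation.

\subsection{The results}
Define
\[
\mathcal C_Q^*:=\frac{2(2\pi)^k}{\Gamma(k)\sqrt{|A|}},\qquad
\mathcal C_Q:=\frac{\mathcal C_Q^*}{(m-1)^2\zeta(m-1)},
\]
and
\begin{equation}\label{CQ}
\mathscr C_Q:=\frac1{6m-8}\prod_p\bigg\{\Big(1-\frac1p\Big)^4
\sum_{j\ge0}\frac1{p^j}\sum_{\nu=0}^{3j}\delta_p^\circ(p^\nu)\bigg\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LWW}}]\label{thm1}
Suppose that $m\ge4$ is even and that $Q$ is locally determined. There are
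quadratic polynomials $P_Q^*$ and $P_Q$, both with leading coefficient
$\mathscr C_Q>0$, such that for $B\ge1$
\begin{align}
N_Q^*(B)&=\mathcal C_Q^*B^{m-1}P_Q^*(\log B)
+O\big(\|Q\|^{\frac m4}B^{m-1-\frac16+\varepsilon}\big),\label{main1}\\
2N_Q(B)&=\mathcal C_QBP_Q(\log B)
+O\big(\|Q\|^{\frac m4}B^{1-\frac1{6(m-1)}+\varepsilon}\big).\label{main2}
\end{align}
The implied constants depend only on $m$ and $\varepsilon$.
\end{theorem}

We check in \S6 that \eqref{CQ} is the constant of \cite{LWW}. The factor $2$ in
\eqref{main2} corrects a normalisation: the inversion formula \cite[(4.1)]{LWW}
counts primitive integral vectors, and each rational point has two of them.

The proof in \cite{LWW} evaluates each representation number of $Q$ by
Kloosterman's refinement of the circle method. It then follows de la Bret\`eche
\cite{Bre}, using a double Perron integral, subconvexity and moment bounds for
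$\zeta(s)$, and a difference operator that removes the smoothing. Two
observations replace all of this.
\begin{itemize}
\item[(a)] The values $Q(y)=x^3/z$ are spread out enough for a mean-square
estimate to suffice. This estimate needs no Kloosterman sums (\S3).
\item[(b)] After a Dirichlet convolution, the main term is a sum over four free
variables. When the sum over one of them is replaced by an integral, the errors
add up, by homogeneity, to a constant multiple of $B^{m-1}$ and an acceptable
remainder. The other three variables form a divisor problem, in which the
hyperbola method saves the exponent $1/(1+2+3)$ (\S5).
\end{itemize}

The reduction \eqref{reduction} and the four zeta factors in \eqref{defh} are
taken from \cite{LWZ,LWW}. Related parametrisations were used for the surface
$x^3=yzw$ in \cite{Fou,HBM}, and to our knowledge divisor problems also enter
Zhai's work, where they are treated by exponential sums. Section 3 is Hecke's
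classical mean-square argument (see \cite[Chapter 5]{Iwa}), made uniform in $Q$.
Finer uniform bounds for theta series, based on the same transformation formula,
are due to Blomer \cite[Appendix]{Sar} and Waibel \cite{Wai}.

A few more lines deal with forms that are not locally determined. The next
result is not needed for Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
Let $Q$ be any positive definite integral form in $m\ge5$ variables. Then
$\mathscr C_Q>0$, and for $B\ge2$
\begin{align*}
N_Q^*(B)&=\mathcal C_Q^*\mathscr C_QB^{m-1}(\log B)^2+O_Q(B^{m-1}\log B),\\
2N_Q(B)&=\mathcal C_Q\mathscr C_QB(\log B)^2+O_Q(B\log B).
\end{align*}
Suppose also that $m$ is even, that $Q$ is primitive, that $\nu_2(|A|)\le m+1$,
and that $\nu_p(|A|)\le m-4$ for odd $p$. Let $\mathscr C_Q'$ be the constant
\eqref{CQ} with $\delta_p^\circ$ replaced by $1$ for every $p\mid2D$. Then
\begin{equation}\label{varpi}
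\varpi^-\mathscr C_Q'<\mathscr C_Q<\varpi^+\mathscr C_Q',\qquad
\varpi^\pm:=\Big(1\pm\frac{49}{50}\Big)\prod_{p\mid D,\ p\ge3}\Big(1\pm\frac1p\Big).
\end{equation}
\end{theorem}

In the notation of \cite{LWW} one has $\mathscr C'_Q=\mathscr C_W/L(k,\chi)$. So,
with the normalisation above, Theorem \ref{thm2} contains the upper and lower
bounds of \cite[Theorem 1.4]{LWW} once $B$ is large in terms of $Q$.

Throughout, $\e(t)=e^{2\pi it}$ and $0<\varepsilon<\frac1{10}$. Implied constants
depend only on $m$ and $\varepsilon$ unless a subscript indicates otherwise.

\section{Locally determined quadratic forms}

\subsection{Gauss sums}
For a reduced fraction $b/c$ with $c\ge1$, and for $\ell\in\Z^m$, put
\[
G_\ell(b/c):=\frac1{c^m}\sum_{y\bmod c}\e\Big(\frac{bQ(y)+\ell\cdot y}{c}\Big),
\qquad G:=G_0.
\]
Let $K_c$ be the group of $h\in(\Z/c\Z)^m$ with $Ah\equiv0\pmod c$.

\begin{lemma}\label{gauss}
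The number $|G_\ell(b/c)|$ depends on $\ell$ only modulo $A\Z^m$, and
\begin{equation}\label{gaussmean}
\sum_{\ell\in\Z^m/A\Z^m}|G_\ell(b/c)|^2=|A|\,c^{-m}.
\end{equation}
Moreover $|K_c|$ divides $|A|$, and
$|G(b/c)|\le|K_c|^{1/2}c^{-k}\le|A|^{1/2}c^{-k}$.
\end{lemma}

\begin{proof}
Expand the square with variables $y+h$ and $y$, and sum over $y$. This gives
\[
|G_\ell(b/c)|^2=c^{-m}\sum_{h\in K_c}\e(bQ(h)/c)\,\e(\ell\cdot h/c).
\]
Sending $h$ to $\ell\mapsto\e(\ell\cdot h/c)$ embeds $K_c$ in the character group
of $\Z^m/A\Z^m$, which has order $|A|$. Orthogonality gives \eqref{gaussmean},
and the other assertions are immediate.
\end{proof}

\subsection{Local densities and the singular series}
Let
\[
S_c(n):=\sum_{b\in(\Z/c\Z)^\times}G(b/c)\,\e(-bn/c),\qquad
S_c^\circ(n):=\frac1{\varphi(c)}\sum_{u\in(\Z/c\Z)^\times}S_c(un).
\]
Both are multiplicative in $c$ by the Chinese remainder theorem, and both are at
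most $|A|^{1/2}c^{1-k}$ in modulus. Detecting the congruence $Q(y)\equiv n$ by
additive characters gives the absolutely convergent Fourier series on $\Z_p$
\begin{equation}\label{fourier}
\delta_p(n)=\sum_{j\ge0}S_{p^j}(n),\qquad
\delta_p^\circ(n)=\sum_{j\ge0}S_{p^j}^\circ(n).
\end{equation}
If $G^\circ(c)$ is the mean of $G(b/c)$ over $b\in(\Z/c\Z)^\times$, then
$S_c^\circ(n)$ is $G^\circ(c)$ times a Ramanujan sum. Hence, for $n\ge1$,
\begin{equation}\label{ram}
S_c^\circ(n)=G^\circ(c)\sum_{d\mid(c,n)}d\mu(c/d),\qquad
|S_c^\circ(n)|\le|A|^{1/2}c^{-2}\min(c,n).
\end{equation}
Summing over $c=dl$, we obtain
\begin{equation}\label{sing}
\mathfrak S^\circ(n):=\sum_{c\ge1}S_c^\circ(n)
=\prod_p\delta_p^\circ(p^{\nu_p(n)})=|A|^{1/2}\sum_{d\mid n}g(d),
\qquad |g(d)|\le\frac2d,
\end{equation}
where $g(d)=|A|^{-1/2}d\sum_{l\ge1}\mu(l)G^\circ(dl)$.

When $m$ is even and $p\nmid2D$, we can diagonalise $Q$ modulo $p^j$. The
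classical evaluation of quadratic Gauss sums then gives
$G(b/p^j)=\chi(p)^jp^{-jk}$, and so (cf.\ \cite[(11.72)]{Iwa})
\begin{equation}\label{good}
\delta_p(n)=\Big(1-\frac{\chi(p)}{p^k}\Big)
\sum_{i=0}^{\nu_p(n)}\Big(\frac{\chi(p)}{p^{k-1}}\Big)^i.
\end{equation}

\begin{lemma}\label{locdet}
If $Q$ is locally determined, then $\delta_p=\delta_p^\circ$ for all $p$ and
$S_c=S_c^\circ$ for all $c$.
\end{lemma}

\begin{proof}
The first assertion follows from the hypothesis, from \eqref{good}, and from the
continuity of $\delta_p$ on $\Z_p$. Comparing Fourier coefficients in
\eqref{fourier} gives $S_{p^j}=S_{p^j}^\circ$, and multiplicativity gives the rest.
\end{proof}

From now on we assume that $Q$ is locally determined or that $m\ge5$. In both
cases
\begin{equation}\label{tail}
|S_c(n)|\le|A|^{1/2}nc^{-3/2}\qquad(n\ge1),
\end{equation}
so the singular series $\mathfrak S(n):=\sum_{c\ge1}S_c(n)$ converges absolutely.

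\section{The equation $Q(y)=n$}

Let $r(n)$ be the number of $y\in\Z^m$ with $Q(y)=n$, and put
$\rho(n):=\frac12\mathcal C_Q^*n^{k-1}\mathfrak S(n)$.

\begin{proposition}\label{meansquare}
For $N\ge1$ we have
\[
\sum_{n\le N}|r(n)-\rho(n)|^2\ll(\|Q\|N)^k(\log2N)^2.
\]
\end{proposition}

\begin{proof}
For $\tau=\alpha+i/N$ with $\alpha$ real, let
\[
\theta(\tau):=\sum_{y\in\Z^m}\e(Q(y)\tau),\qquad
E(\tau):=\sum_{n\ge1}\rho(n)\e(n\tau).
\]
By Parseval's identity it suffices to show that
$\theta(\tau)-E(\tau)\ll(\|Q\|N)^{k/2}\log2N$. For each reduced fraction $b/c$ put
\[
J(b/c):=\frac{G(b/c)}{\sqrt{|A|}}\Big(\frac{i}{\tau-b/c}\Big)^k,
\qquad\text{so that}\qquad |J(b/c)|\le|c\tau-b|^{-k}.
\]
Dirichlet's theorem provides a reduced fraction $b_0/c_0$ with $c_0\le N^{1/2}$
and $|c_0\alpha-b_0|\le N^{-1/2}$. Then $\omega_0:=c_0\tau-b_0$ satisfies
$\eta:=1/(N|\omega_0|^2)\ge\frac12$. We compare both $\theta$ and $E$ with
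$J(b_0/c_0)$.

\smallskip
\emph{The series $\theta$.} Let $\widetilde Q(\ell)=\frac12\,{}^t\ell A^{-1}\ell$.
Poisson summation in each residue class modulo $c_0$ gives
\[
\theta(\tau)=\frac1{\sqrt{|A|}}\Big(\frac{ic_0}{\omega_0}\Big)^k
\sum_{\ell\in\Z^m}G_\ell(b_0/c_0)\,
\e\Big(-\frac{\widetilde Q(\ell)}{c_0\omega_0}\Big).
\]
The term $\ell=0$ is $J(b_0/c_0)$, and the last exponential has modulus
$e^{-2\pi\eta\widetilde Q(\ell)}$. By Cauchy's inequality,
\[
|\theta(\tau)-J(b_0/c_0)|^2\le(N\eta)^k
\bigg(\sum_{\ell\ne0}e^{-2\pi\eta\widetilde Q(\ell)}\bigg)
\bigg(\frac{c_0^m}{|A|}\sum_{\ell}|G_\ell(b_0/c_0)|^2e^{-\pi\widetilde Q(\ell)}\bigg).
\]
The first bracket is $O((\|Q\|/\eta)^k)$, because the eigenvalues of $A$ are at
most $m\|Q\|$ and $\sum_{\ell\ne0}e^{-t|\ell|^2}\ll t^{-k}$ for all $t>0$.

In the second bracket we sum over each coset $\ell+A\Z^m$, using
$\widetilde Q(\ell+Ay)=Q(y+A^{-1}\ell)$. Since $Q$ is integral, the points
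$y+A^{-1}\ell$ are at mutual distance at least $1$ in the norm $\sqrt Q$. A ball
of radius $R$ therefore contains at most $(2R+1)^m$ of them, and
$\sum_ye^{-\pi Q(y+A^{-1}\ell)}\ll1$. By \eqref{gaussmean} the second bracket is
$O(1)$. Thus $\theta(\tau)-J(b_0/c_0)\ll(\|Q\|N)^{k/2}$.

\smallskip
\emph{The series $E$.} Let $C=N^{m+2}$. By \eqref{tail}, the terms $c>C$ of the
singular series contribute $O(N^{k+1}C^{-1/2})=O(1)$ to $E(\tau)$. To the other
terms we apply Lipschitz's formula
\[
\frac{(2\pi)^k}{\Gamma(k)}\sum_{n\ge1}n^{k-1}\e(nw)
=\sum_{j\in\Z}\Big(\frac i{w-j}\Big)^k\qquad(\operatorname{Im}w>0)
\]
at $w=\tau-b/c$. The result is
\[
E(\tau)=\sum_{c\le C}\ \sum_{b\in\Z,\ (b,c)=1}J(b/c)+O(1).
\]
Two distinct fractions give points $\omega=c\tau-b$ and $\omega'=c'\tau-b'$ of the
upper half-plane with
\[
|\operatorname{Im}(\omega\overline{\omega'})|=|bc'-b'c|/N\ge1/N.
\]
It follows that $|\omega|\ge(2N)^{-1/2}$ for all $\omega\ne\omega_0$. It also
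follows that points of modulus at most $R$ have arguments at least $1/(NR^2)$
apart, so there are at most $1+\pi NR^2$ of them. As $k\ge2$, each of the
$O(\log 2N)$ dyadic ranges $|\omega|\asymp R$ between $(2N)^{-1/2}$ and $C$
contributes $O(NR^{2-k})=O(N^{k/2})$. For $R\ge C$ there are $O(CR)$ points with
$c\le C$ and $|\omega|\le R$, so the points with $|\omega|>C$ contribute $O(1)$.
Hence $E(\tau)-J(b_0/c_0)\ll N^{k/2}\log2N$.
\end{proof}

\section{Outline of the proof and Dirichlet series}

\subsection{Outline of the proof}
Let $B\ge1$, and let $M(n)$ be the number of positive integers $a\le B$ for which
$an$ is a cube. Put $a=|z|$ and $n=Q(y)$ in \eqref{SQ}. The condition $|x|\le B$
follows from $a\le B$ and $n\le B^2$, so
\begin{equation}\label{reduction}
N_Q^*(B)=2\sum_{n\le B^2}M(n)r(n).
\end{equation}
The integers $a$ counted by $M(n)$ are cubes times the least of them, whence
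$M(n)\le B^{1/3}$. Also
$\sum_{n\le B^2}M(n)\le\sum_{x\le B}\sum_{n\mid x^3}1\ll B^{1+\varepsilon}$.
Therefore $\sum_{n\le B^2}M(n)^2\ll B^{4/3+\varepsilon}$. Cauchy's inequality and
Proposition \ref{meansquare} now give
\begin{equation}\label{NtoSigma}
N_Q^*(B)=\mathcal C_Q^*B^{m-2}\,\Sigma(B;\mathfrak S)
+O\big(\|Q\|^{\frac m4}B^{k+\frac23+\varepsilon}\big),
\end{equation}
where
\[
\Sigma(B;f):=\sum_{n\le B^2}M(n)\Big(\frac n{B^2}\Big)^{k-1}f(n).
\]
The error term is acceptable, since $k+\frac23\le m-1-\frac13$. In view of
\eqref{sing} and Lemma \ref{locdet}, it remains to prove the following statement,
in which $Q$ no longer appears.

\begin{proposition}\label{mainprop}
Let $f(n)=\sum_{d\mid n}g(d)$ with $|g(d)|\le2/d$. There is a polynomial $P_f$ of
degree at most $2$, with coefficients $O(1)$, such that
\[
\Sigma(B;f)=BP_f(\log B)+O(B^{\frac56+\varepsilon})\qquad(B\ge1).
\]
The coefficient of degree $2$ in $P_f$ is
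\begin{equation}\label{lead}
\frac1{6m-8}\lim_{\sigma\to1^+}\zeta(\sigma)^{-4}
\sum_{x\ge1}\frac1{x^\sigma}\sum_{n\mid x^3}f(n).
\end{equation}
\end{proposition}

\subsection{Dirichlet series}
For such an $f$, define $h(a,n)$ by the formal identity
\begin{equation}\label{defh}
\sum_{an\text{ a cube}}\frac{f(n)}{a^sn^w}
=\zeta(s+2w)\zeta(2s+w)\zeta(3s)\zeta(3w)\sum_{a,n\ge1}\frac{h(a,n)}{a^sn^w}.
\end{equation}
Comparing coefficients, we find that
\begin{equation}\label{conv}
\Sigma(B;f)=\sum_{a,n\ge1}h(a,n)\,T\Big(\frac Ba,\frac{B^2}n\Big),\qquad
T(X,Y):=\sum_{\substack{uv^2q^3\le X\\ u^2vt^3\le Y}}
\Big(\frac{u^2vt^3}{Y}\Big)^{k-1},
\end{equation}
where $u,v,q,t$ run over the positive integers.

\begin{lemma}\label{hbound}
We have $\sum_{a,n}|h(a,n)|a^{-s}n^{-w}\ll1$ for $(s,w)=(\frac16,\frac13)$ and for
$(s,w)=(\frac12,\frac1{10})$.
\end{lemma}

\begin{proof}
By linearity $h=\sum_dg(d)h_d$, where $h_d$ is defined by \eqref{defh} with $f$
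replaced by the indicator function of the multiples of $d$. The series of $h_d$
is an Euler product. With $j=\nu_p(d)$, $\xi=p^{-s-2w}$ and $\eta=p^{-2s-w}$, its
factor at $p$ is
\[
(1-\xi)(1-\eta)
\sum_{\substack{0\le\alpha\le2,\ j\le\beta\le j+2\\ 3\mid\alpha+\beta}}
p^{-\alpha s-\beta w}.
\]
At both points $(s,w)$ we have $\xi,\eta\le p^{-2/3}$. If $j=0$, the factor is
$(1-\xi)(1-\eta)(1+\xi+\eta)$. This has no linear terms, so the absolute values
of its terms add up to $1+O(p^{-4/3})$. If $j\ge1$, the factor has twelve terms,
each of modulus at most $p^{-j/10}$. Hence
\[
\sum_{a,n}\frac{|h_d(a,n)|}{a^sn^w}\ll d^{-1/10}\prod_{p\mid d}12\ll d^{-1/11}.
\]
Multiply by $|g(d)|\le2/d$ and sum over $d$.
\end{proof}

\section{Proof of Proposition \ref{mainprop}}

\subsection{Application of the hyperbola method}

\begin{lemma}\label{hyperbola}
There is a quadratic polynomial $P_0$ with leading coefficient $\frac14$ such
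that, for all $X>0$,
\[
V(X):=\sum_{uv^2q^3\le X}(u^2v)^{-1/3}
=X^{\frac13}P_0(\log X)+O(X^{\frac16+\varepsilon}).
\]
\end{lemma}

\begin{proof}
The assertion is trivial for $X<1$. Say that a signed measure on $[0,\infty)$ has
\emph{type} $\alpha$ if, for every $\varepsilon$, its total variation on $[0,x]$
is $O(e^{\varepsilon x})$ and its mass on $[0,x]$ is
$F(x)=F(\infty)+O(e^{-x/\alpha+\varepsilon x})$.

Types add under convolution. Indeed, let $F_1,F_2$ come from measures of types
$\alpha_1,\alpha_2$, and put $x_i=\alpha_ix/(\alpha_1+\alpha_2)$. The mass of the
convolution on $[0,x]$ is
\[
\int_{[0,x_1]}F_2(x-y)\dd F_1(y)+\int_{[0,x_2]}F_1(x-y)\dd F_2(y)-F_1(x_1)F_2(x_2).
\]
The two integrals and the product each equal
$F_1(\infty)F_2(\infty)+O(e^{-x/(\alpha_1+\alpha_2)+\varepsilon x})$. The total
variation on $[0,x]$ is at most the product of the two total variations.

For $j=1,2,3$ let $\mathfrak m_j$ be the measure with mass $1/n$ at $j\log n$ for
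each $n\ge1$, and let $\lambda$ be Lebesgue measure on $[0,\infty)$. Since
$\sum_{n\le R}1/n=\log R+\gamma+O(1/R)$, we have
$\mathfrak m_j=\lambda/j+\mathfrak n_j$ with $\mathfrak n_j$ of type $j$. Expand
$\mathfrak m_1*\mathfrak m_2*\mathfrak m_3$ into eight terms. The term
$\lambda*\lambda*\lambda/6$ has mass $x^3/36$ on $[0,x]$. Every other term is a
measure of type $6$ convolved with at most two copies of $\lambda$, and
convolving with $\lambda$ replaces $F(x)$ by $\int_0^xF(y)\dd y$. So for $X\ge1$
\[
\sum_{uv^2q^3\le X}\frac1{uvq}
=\frac{(\log X)^3}{36}+P_1(\log X)+O(X^{-\frac16+\varepsilon})
\]
with a polynomial $P_1$ of degree at most $2$. As
$(u^2v)^{-1/3}=(uv^2q^3)^{1/3}/(uvq)$, partial summation finishes the proof.
\end{proof}

\subsection{Evaluation of $T(X,Y)$}

\begin{lemma}\label{model}
There is a function $\Phi$ on $(0,\infty)$, with $\Phi(R)\ll R^{1/6}$, such that
for all $X,Y>0$
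\[
T(X,Y)=\frac{(XY)^{1/3}}{3k-2}P_0(\log X)+X\Phi\Big(\frac Y{X^2}\Big)
+O\big(X^{\frac16+\varepsilon}Y^{\frac13}+X^{\frac12}Y^{\frac1{10}}\big).
\]
\end{lemma}

\begin{proof}
For $\xi>0$ put
\[
\Delta(\xi):=\sum_{1\le t\le\xi}\Big(\frac t\xi\Big)^{3k-3}-\frac{\xi}{3k-2}.
\]
Comparison with an integral gives $|\Delta(\xi)|\le\min(1,\xi)$. The function
$\Delta$ jumps by $1$ at the positive integers and has bounded derivative
elsewhere, so its total variation on $(0,\xi]$ is $O(\xi)$. Summing over $t$
first, we get
\begin{equation}\label{split}
T(X,Y)=\frac{Y^{1/3}V(X)}{3k-2}
+\sum_{v,q\ge1}\sum_{u\le U}\Delta\big((Z/u^2)^{1/3}\big),
\qquad U:=\frac X{v^2q^3},\quad Z:=\frac Yv.
\end{equation}
Lemma \ref{hyperbola} evaluates the first term. For the second we claim that
\[
\sum_{u\le U}\Delta\big((Z/u^2)^{1/3}\big)
=\int_0^U\Delta\big((Z/u^2)^{1/3}\big)\dd u+O\big(\min(U,Z^{1/5})\big).
\]
The range $u\le Z^{1/5}$ contributes at most $\min(U,Z^{1/5})$ to the sum and to
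the integral. The range $u>Z^{1/5}$ occurs only if $U>Z^{1/5}$. There
$(Z/u^2)^{1/3}$ is monotonic and at most $Z^{1/5}$, so the summand has supremum
and total variation $O(Z^{1/5})$. The sum and the integral over this range thus
differ by $O(Z^{1/5})$, which proves the claim.

Since $\min(U,Z^{1/5})\le U^{1/2}Z^{1/10}=X^{1/2}Y^{1/10}v^{-11/10}q^{-3/2}$, the
errors add up to $O(X^{1/2}Y^{1/10})$. After the substitution $u\mapsto Xu$, the
integrals add up to $X\Phi(Y/X^2)$, where
\[
\Phi(R):=\sum_{v,q\ge1}\int_0^{1/(v^2q^3)}
\Delta\bigg(\Big(\frac R{vu^2}\Big)^{1/3}\bigg)\dd u.
\]
Finally, $|\Delta(\xi)|\le\xi^{1/2}$ gives
$\Phi(R)\ll R^{1/6}\sum_{v,q}v^{-3/2}q^{-2}\ll R^{1/6}$.
\end{proof}

\subsection{Completion of the proof}
For $X=B/a$ and $Y=B^2/n$, the ratio $Y/X^2=a^2/n$ does not depend on $B$.
Lemma \ref{model} gives
\[
T\Big(\frac Ba,\frac{B^2}n\Big)
=B\bigg\{\frac{P_0(\log B-\log a)}{(3k-2)(an)^{1/3}}+\frac{\Phi(a^2/n)}a\bigg\}
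+O\bigg(\frac{B^{5/6+\varepsilon}}{a^{1/6}n^{1/3}}
+\frac{B^{7/10}}{a^{1/2}n^{1/10}}\bigg).
\]
The expression in braces is a quadratic polynomial in $\log B$ with coefficients
$O(a^{-1/6}n^{-1/3}+a^{-1/2}n^{-1/10})$. Insert this in \eqref{conv}. By
Lemma \ref{hbound} all the sums over $a$ and $n$ converge absolutely and are
$O(1)$, which proves the asymptotic formula. The coefficient of degree $2$ is
\[
\frac1{4(3k-2)}\sum_{a,n\ge1}\frac{h(a,n)}{(an)^{1/3}}.
\]
This equals \eqref{lead}, as one sees by taking $s=w=\sigma/3$ in \eqref{defh}.
\qed

\section{Proof of Theorem \ref{thm1}}

By \eqref{sing}, Proposition \ref{mainprop} applies to
$f=|A|^{-1/2}\mathfrak S^\circ$. Put $P_Q^*:=|A|^{1/2}P_f$. Since
$\mathcal C_Q^*|A|^{1/2}$ depends only on $m$, the polynomial
$\mathcal C_Q^*P_Q^*$ has coefficients $O(1)$, and
\begin{equation}\label{avg}
\mathcal C_Q^*\,\Sigma(B;\mathfrak S^\circ)
=\mathcal C_Q^*BP_Q^*(\log B)+O(B^{\frac56+\varepsilon}).
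\end{equation}
To find the leading coefficient, use the product in \eqref{sing} to write
\[
\zeta(\sigma)^{-4}\sum_{x\ge1}\frac1{x^\sigma}\sum_{n\mid x^3}\mathfrak S^\circ(n)
=\prod_p\bigg\{\Big(1-\frac1{p^\sigma}\Big)^4
\sum_{j\ge0}\frac1{p^{j\sigma}}\sum_{\nu=0}^{3j}\delta_p^\circ(p^\nu)\bigg\}
\qquad(\sigma>1).
\]
By \eqref{fourier} and \eqref{ram}, we have $\delta_p^\circ(1)=1+O_Q(p^{-2})$ and
$\delta_p^\circ(p^\nu)=1+O_Q(p^{-1})$. Each factor is therefore $1+O_Q(p^{-2})$,
uniformly for $\sigma\ge1$, and \eqref{lead} shows that the leading coefficient
of $P_Q^*$ is $\mathscr C_Q$. Each factor is also positive, because
$\delta_p^\circ$ is non-negative and has mean $1$ on $\Z_p$. Thus
$\mathscr C_Q>0$.

Now let $Q$ be locally determined. Then $\mathfrak S=\mathfrak S^\circ$ by
Lemma \ref{locdet}, so \eqref{NtoSigma} and \eqref{avg} give \eqref{main1}. This
formula also holds for $0<B<1$, where $N_Q^*(B)=0$ and the error term absorbs the
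main term. We may therefore insert it in every term of
\begin{equation}\label{mobius}
2N_Q(B)=\sum_{d\ge1}\mu(d)N_Q^*\big(B^{1/(m-1)}/d\big).
\end{equation}
This yields \eqref{main2} with
\[
P_Q(t):=(m-1)^2\zeta(m-1)\sum_{d\ge1}\frac{\mu(d)}{d^{m-1}}
P_Q^*\Big(\frac t{m-1}-\log d\Big),
\]
whose leading coefficient is again $\mathscr C_Q$. \qed

\medskip
To compare \eqref{CQ} with the constant of \cite{LWW}, split the index $i$ below
into residue classes modulo $3$:
\[
\sum_{j\ge0}\xi^j\sum_{\nu=0}^{3j}\sum_{i=0}^{\nu}\eta^i
=\sum_{i\ge0}\eta^i\sum_{j\ge i/3}(3j-i+1)\xi^j
=\frac{1+2\xi+3\xi\eta+(2\xi+\xi^2)\eta^2}{(1-\xi)^2(1-\xi\eta^3)}.
\]
Take $\xi=1/p$ and $\eta=\chi(p)p^{1-k}$. By \eqref{good}, the factor of
\eqref{CQ} at $p\nmid2D$ equals
\[
\frac{1-\chi(p)p^{-k}}{1-\chi(p)^3p^{2-3k}}\Big(1-\frac1p\Big)^2
\Big(1+\frac2p+\frac{3\chi(p)}{p^k}+\frac{2\chi(p)^2}{p^{m-1}}
+\frac{\chi(p)^2}{p^m}\Big),
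\]
as in \cite[Proposition 4.1]{LWW}. The factors at $p\mid2D$ agree because
$\delta_p^\circ=\delta_p$.

\section{Proof of Theorem \ref{thm2}}

Let $m\ge5$, and put $\phi_c=S_c-S_c^\circ$ and $L=\log 2B$. The function $\phi_c$
has period $c$ and is $O_Q(c^{-3/2})$. Proposition \ref{mainprop} with $f=1$
therefore gives $\Sigma(B;\phi_c)\ll_Qc^{-3/2}BL^2$.

For $(u,c)=1$, the substitution $y\mapsto uy$ shows that $G(bu^2/c)=G(b/c)$, and
hence that $S_c(u^2n)=S_c(n)$. So for every integer $\kappa$
\[
\sum_{t\bmod c}S_c(\kappa t^3)=\sum_{t\bmod c}S_c(\kappa u^3t^3)
=\sum_{t\bmod c}S_c(u\kappa t^3).
\]
Averaging over $u$ gives $\sum_{t\bmod c}\phi_c(\kappa t^3)=0$. For each $a\le B$,
the positive integers $n$ such that $an$ is a cube are the numbers $\kappa t^3$,
where $\kappa$ is the least of them. Partial summation over $t$ now gives the
second bound $\Sigma(B;\phi_c)\ll_Qc^{-1/2}B$. Consequently
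\[
\Sigma(B;\mathfrak S)-\Sigma(B;\mathfrak S^\circ)
\ll_QB\sum_{c\ge1}c^{-3/2}\min(c,L^2)\ll BL.
\]
The first paragraph of \S6 did not assume that $Q$ is locally determined. So
$\mathscr C_Q>0$, and the two asymptotic formulae follow from \eqref{NtoSigma},
\eqref{avg} and \eqref{mobius}.

It remains to prove \eqref{varpi}, where $k\ge3$. Since $|K_{p^j}|$ is a power of
$p$ dividing $|A|$, Lemma \ref{gauss} gives
\[
|S_{p^j}(n)|\le(1-1/p)\,p^{\nu_p(|A|)/2-j(k-1)}\qquad(j\ge1).
\]
For odd $p$, summing over $j\ge1$ yields $|\delta_p(n)-1|\le1/p$. For $p=2$, the
terms $j\ge2$ contribute at most $2^{3/2-k}/(1-2^{1-k})\le\sqrt2/3$. We also have
$|S_2(n)|=|G(1/2)|\le\frac12$. Indeed, if some $a_{ij}$ is odd, then $A$ has rank
at least $2$ modulo $2$, and $|K_2|\le2^{m-2}$. Otherwise $Q$ is congruent
modulo $2$ to a linear form, which is non-zero by primitivity, and $G(1/2)=0$.
Hence
\[
|\delta_2(n)-1|\le\frac12+\frac{\sqrt2}3<\frac{49}{50}.
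\]
The same bounds hold for the averages $\delta_p^\circ$, and inserting them in
\eqref{CQ} proves \eqref{varpi}. \qed

\end{document}
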